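\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{restatedA}{Theorem A}
\newtheorem*{restatedB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bits}{\{0,1\}}
\newcommand{\VPz}{\cc{VP}^0_{\Z}}
\newcommand{\VNPz}{\cc{VNP}^0_{\Z}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\size}{size}

\title{Brute Force Goes Just as Far:\\
A Short Proof of the Boolean--Arithmetic Win--Win}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chukhin, Gajulapalli, Golovnev, and
Mihajlin that $\cc{NE}\not\subseteq\cc{SIZE}[2^n/(2n)]$ or $\VPz\ne\VNPz$.
Their proof is built around an identity test that beats brute force.
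We show that no such test is needed.
If $\VPz=\VNPz$, then a Boolean circuit is unsatisfiable on a subcube exactly
when a certain constant-degree polynomial has an integer root, and this
polynomial has an arithmetic circuit much smaller than the subcube.
We guess that circuit, check it once by listing all monomials, and reuse it on
every subcube.
Classical theorems turn the resulting algorithm into the lower bound.
The proof uses no depth reduction, set-multilinear circuits, branching
programs, or tensor networks.
\end{abstract}

\section{Introduction}

Lower bounds for Boolean circuits and for arithmetic circuits are linked by
polynomial identity testing ($\cc{PIT}$).
Kabanets and Impagliazzo~\cite{KI04} proved that a nondeterministic
subexponential-time algorithm for $\cc{PIT}$ would make $\cc{NEXP}$ hard for
Boolean circuits or the permanent hard for arithmetic circuits.
The test is needed because their nondeterministic machine guesses an arithmetic
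circuit and has to check it before using it.

Chukhin, Gajulapalli, Golovnev, and Mihajlin~\cite{CGGM26} recently obtained a
win--win of this kind with no hypothesis.
They arrange for all identities to have constant degree, and then design a test
for these identities that is polynomially faster than listing the coefficients.
This raises the following question.

\begin{quote}
\textbf{Question.}
Does the unconditional win--win require a nontrivial identity test at all?
\end{quote}

We show that it does not, and that doing without one shortens the proof
considerably.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{CGGM26}.
Here $\cc{NE}=\cc{NTIME}[2^{O(n)}]$, and $\VPz$ and $\VNPz$ are the
constant-free Valiant classes, defined in Section~\ref{sec:arith}.

\begin{maintheorem}[\cite{CGGM26}]\label{thm:main}
$\cc{NE}\not\subseteq\cc{SIZE}[2^n/(2n)]$ or $\VPz\ne\VNPz$.
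\end{maintheorem}

As in~\cite{CGGM26}, the main step is a satisfiability algorithm.
Our contribution is an elementary proof of this step
(Sections~\ref{sec:universal} and~\ref{sec:sat}) that relies on no outside
result.

\begin{maintheorem}\label{thm:unsat}
If $\VPz=\VNPz$, then for some $\rho\in(0,1/2)$ a nondeterministic
$O(2^{(1-\rho)n})$-time algorithm recognizes the unsatisfiable Boolean circuits
among those with $n$ inputs and size at most $2^{\rho n}$.
\end{maintheorem}

To pass from Theorem~\ref{thm:unsat} to Theorem~\ref{thm:main}, we use four
classical results, stated in Section~\ref{sec:prelim}.

\subsection{Related Work}

\paragraph{The original proof.}
To prove Theorem~\ref{thm:unsat}, the authors of~\cite{CGGM26} develop a fast
zero test for set-multilinear circuits and use it to verify branching programs.
They reach general circuits by arithmetic depth reduction.
The small circuits come from two explicit families in $\cc{VNP}$, one over $\Z$
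and one specialized over extension fields, which are connected through the
completeness of the Hamiltonian cycle polynomial.
We need none of these steps.
We do keep three of their ideas: encoding a truth table by a constant-degree
\emph{assignment polynomial}, detecting zero by a sum of squares, and the route
from Theorem~\ref{thm:unsat} to Theorem~\ref{thm:main}.
That route builds on~\cite{IKW02,Wil13,Wil14,CR20}.

\paragraph{Checking a circuit gate by gate.}
Williams~\cite{Wil14} guessed compressed values for all gates of a circuit and
checked their consistency.
He later checked guessed real-valued representations by a quartic
sum~\cite{Wil18}.
Sheshadri~\cite[Theorems~9.21 and~21.3]{She26} verifies Boolean circuits gate
by gate using fourth moments of coefficient arrays, and obtains a win--win
between $\cc{NEXP}\not\subseteq\cc{P/poly}$ and hardness of the permanent.
Our sum~\eqref{eq:Q} is a check of the same kind.
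Sheshadri evaluates such sums by dedicated algorithms that beat enumeration,
the fastest of which contract tensor networks.
We design no summation algorithm and let the hypothesis supply one.

\paragraph{Polynomial formulations and universal circuits.}
The idea of guessing a circuit for a constant-degree polynomial, checking it by
expansion, and using it on many subproblems comes from the work on polynomial
formulations~\cite{BGKMS25,BKMRRS24}.
The authors of~\cite{CGGM26} report that they lacked such a formulation for
general circuits.
Lemma~\ref{lem:test} provides a nondeterministic one under $\VPz=\VNPz$.
It rests on Raz's universal circuit, whose output has low degree in its
parameters~\cite{Raz10}.
We prove the version we need.

\paragraph{Valiant's conjecture.}
In late November 2026, Anthropic and OpenAI announced proofs that
$\cc{VP}\ne\cc{VNP}$; we rely on the accounts in~\cite{Raz26,She26}.
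This separation gives the second alternative of Theorem~\ref{thm:main}
outright.
It is a much stronger statement, and OpenAI's proof goes through a new
existence theorem for points of Strassen's asymptotic spectrum.
We use nothing from these works.

\subsection{Proof Overview}

Assume $\VPz=\VNPz$, and let $C$ be a Boolean circuit with $m\approx2^{\rho n}$
gates.
Fix a large constant~$d$ and write the input as $(\mu,y)$, where $\mu$ has
$d\log m$ bits.
Each $y$ thus defines a subcube of $m^d$ inputs.
Below, the exponent in $\poly(m)$ never depends on~$d$.

\paragraph{Compressing the gates.}
On a subcube, the truth table of each gate is a list of values of a degree-$d$
polynomial.
By the hypothesis, this polynomial has a circuit of size $\poly(m)$.
The table is therefore described by $\poly(m)$ integer parameters of a
universal circuit, and each entry has degree less than $2d$ in these
parameters.

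\paragraph{Compressing the check.}
Add up the squared errors of all gate equations, and the squared output, over
the subcube.
The result is a polynomial $Q$ of degree at most $8d$ in $y$ and the
parameters.
It is an exponential sum, so a second use of the hypothesis gives it a circuit
of size $\poly(m)$.

\paragraph{Paying for brute force once.}
Checking a guessed circuit for $Q$ by expansion takes time $\poly(m)^d$.
This is more than it costs to search one subcube, but it is only $O(2^{n/2})$
when $\rho$ is small.
After this single check, each subcube is handled in time $\poly(m)$ instead
of~$m^d$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[s]=\{1,\ldots,s\}$.
Running times refer to multitape Turing machines.

\subsection{Arithmetic Circuits}\label{sec:arith}

A \emph{constant-free} circuit has binary sum and product gates, and its leaves
are variables or~$\pm1$.
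(We write $0$ as $1+(-1)$.)
The \emph{formal degree} is $1$ at a leaf, the maximum over the children at a
sum gate, and the sum over the children at a product gate.
A constant-free circuit is \emph{$s$-bounded} if it has at most $s$ gates,
leaves included, all of formal degree at most~$s$.
The \emph{cost} of an integer polynomial is the least $s\ge2$ for which an
$s$-bounded circuit computes it.

The class $\VPz$ contains the families $\{G_n\}$ whose cost and number of
variables are polynomially bounded.
The class $\VNPz$ contains the families $\sum_{z\in\bits^{k(n)}}G_n(x,z)$ with
$\{G_n\}\in\VPz$ and $k(n)$ polynomially bounded.
Both classes are nonuniform.

We write $\|f\|_1$ for the $\ell_1$-norm of the coefficient vector of~$f$.

\begin{lemma}\label{lem:norm}
If a gate of an $s$-bounded circuit computes $f$, then $\|f\|_1\le2^{s^2}$.
\end{lemma}
\begin{proof}
The norm is subadditive and submultiplicative.
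By induction, if the $i$th gate in topological order has formal degree~$j$,
then its polynomial has norm at most $2^{ij}$.
\end{proof}

\subsection{Boolean Circuits and Satisfiability}

Boolean circuits may use all binary gates, and their size is the number of
gates, inputs included.
For $Y\in\bits^{2^\ell}$, let $\size(Y)$ be the least size of a circuit with
truth table~$Y$.
A language is in $\cc{SIZE}[s(n)]$ if it has circuits of size at most $s(n)$
for all large~$n$.
We use the unary nondeterministic time hierarchy and the quasilinear
Cook--Levin theorem.

\begin{theorem}[\cite{Zak83}]\label{thm:hierarchy}
Some language $H\subseteq\{1\}^*$ lies in
$\cc{NTIME}[2^N]\setminus\cc{NTIME}[2^N/N]$.
\end{theorem}

\begin{theorem}[{\cite{Tou01,FLMV05}; see \cite[Section~3]{Wil14}}]
\label{thm:cook}
For every $H\in\cc{NTIME}[2^N]$ there is a polynomial-time algorithm that maps
each $x\in\bits^N$ to a circuit with $\ell$ inputs, where
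$N\le\ell\le N+O(\log N)$.
On input~$i$, this circuit prints the $i$th clause of a $3$-CNF formula with
$2^\ell$ clauses and $2^\ell$ variables.
The formula is satisfiable if and only if $x\in H$.
\end{theorem}

\subsection{Merlin--Arthur Protocols}

A language is in $\cc{MA}$ if it has a randomized polynomial-time verifier that
accepts each member with probability at least $2/3$ for some message, and each
nonmember with probability at most $1/3$ for every message.

\begin{theorem}[\cite{Val79b,KL80,LFKN92}]\label{thm:ma}
If the permanent of $0$--$1$ matrices has polynomial-size Boolean circuits,
then $\cc{PH}\subseteq\cc{MA}$.
\end{theorem}

Indeed, the hypothesis gives $\cc{NP}\subseteq\cc{P/poly}$~\cite{Val79b}, and
hence $\cc{PH}=\Sigma_2^{\cc P}$~\cite{KL80}.
It also gives $\cc{coNP}\subseteq\cc P^{\#\cc P}\subseteq\cc{MA}$~\cite{LFKN92},
and Merlin can supply the witness for one more existential quantifier.

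We derandomize Arthur with the Impagliazzo--Wigderson generator, in the
following form.

\begin{theorem}[{\cite{IW97}; see also \cite{Uma03}}]\label{thm:iw}
For every $\varepsilon>0$ there are $\delta>0$ and a deterministic
polynomial-time algorithm $A$ such that the following holds for all
large~$\ell$.
If $Y\in\bits^{2^\ell}$ has $\size(Y)>2^{\varepsilon\ell}$, and $D$ is a
Boolean circuit of size at most $2^{\delta\ell}$, then $A(Y,D)$ is within
$1/10$ of the acceptance probability of~$D$.
\end{theorem}

\section{Exponential Sums and a Universal Polynomial}\label{sec:universal}

This section contains two lemmas on arithmetic circuits.
The first says that, under the collapse, one exponent serves for all
exponential sums.

\begin{lemma}\label{lem:sum}
If $\VPz=\VNPz$, then there is an integer $c$ with the following property.
Whenever $G(x,z_1,\ldots,z_k)$ has cost at most $s$ and $k\le s$, the
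polynomial $\sum_{z\in\bits^k}G(x,z)$ has cost at most~$s^c$.
\end{lemma}
\begin{proof}
Otherwise, choose a counterexample $(G_c,k_c,s_c)$ for every~$c$.
Each $s$ admits only finitely many sums up to renaming variables, so
$s_c\to\infty$.
Pass to a subsequence on which $s_c$ strictly increases.
The family that has $G_c$ at index $s_c$, and zero at all other indices, is
in $\VPz$.
The family of its sums is in $\VNPz$, but it has cost more than $s_c^c$ at
index $s_c$, so it is not in $\VPz$.
\end{proof}

The second lemma is a variant of Raz's universal circuit~\cite{Raz10}.
Its point is that the degree in the parameters $w$ does not grow with~$s$.

\begin{lemma}\label{lem:universal}
Let $d\ge1$ and $x=(x_1,\ldots,x_t)$ with $t\le s$.
In time polynomial in $d$ and $s$, one can construct an $O(d^2s^3)$-bounded
circuit for a polynomial $\Gamma(w,x)$ such that:
\begin{enumerate}
\item $\Gamma$ has degree less than $2d$ in $w$;
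\item every homogeneous degree-$d$ polynomial $P(x)$ of cost at most $s$,
including zero, equals $\Gamma(a,x)$ for some integer vector $a$ whose entries
have $O(s^3)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ consist of variables $L_{\alpha i}$ and $M_{\alpha\beta\gamma}$ for
$\alpha,\beta,\gamma\in[s]$ and $i\in[t]$.
Put $\Gamma=\Gamma_{s,d}$, where
\begin{equation}\label{eq:gamma}
\Gamma_{\alpha,1}=\sum_iL_{\alpha i}x_i,\qquad
\Gamma_{\alpha,j}=\sum_{\beta,\gamma}M_{\alpha\beta\gamma}
\sum_{0<i<j}\Gamma_{\beta,i}\,\Gamma_{\gamma,j-i}\quad(2\le j\le d).
\end{equation}
These formulas form a circuit with $O(d^2s^3)$ gates.
By induction, $\Gamma_{\alpha,j}$ has degree $2j-1$ in $w$ and formal degree
$3j-1$.

Take an $s$-bounded circuit for $P$.
After padding, number its gates $1,\ldots,s$ topologically, with the output
last.
Write the polynomial at gate $\alpha$ as $\lambda_\alpha+u_\alpha$, where
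$\lambda_\alpha$ is its constant term.
At a leaf, $u_\alpha$ is zero or a variable.
At a sum or product gate with children $\beta$ and $\gamma$, it equals
\[
u_\beta+u_\gamma\qquad\text{or}\qquad
\lambda_\gamma u_\beta+\lambda_\beta u_\gamma+u_\beta u_\gamma,
\]
respectively.
Substituting inductively for the linear occurrences of $u_\beta$ and
$u_\gamma$, we obtain integer values of $L$ and $M$ such that
\begin{equation}\label{eq:normal}
u_\alpha=\sum_iL_{\alpha i}x_i
+\sum_{\beta,\gamma}M_{\alpha\beta\gamma}\,u_\beta u_\gamma
\qquad\text{for all }\alpha.
\end{equation}
Let $a$ be the vector of these values.
Lemma~\ref{lem:norm} gives $|\lambda_\alpha|\le2^{s^2}$, so each of the $s$
induction steps adds $O(s^2)$ bits to their length.

No $u_\alpha$ has a constant term.
Hence, by~\eqref{eq:normal}, the homogeneous parts of the $u_\alpha$ satisfy
the recurrence~\eqref{eq:gamma}.
So $\Gamma_{\alpha,j}(a,x)$ is the degree-$j$ part of $u_\alpha$, and in
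particular $\Gamma(a,x)=P$.
\end{proof}

\section{Brute-Force PIT and a Faster Satisfiability Algorithm}\label{sec:sat}

We now prove Theorem~\ref{thm:unsat}.
Assume $\VPz=\VNPz$.
Let $C$ be a circuit over the NAND basis with $n$ inputs and at most $m=2^b$
gates, and let $d\ge1$ be an integer with $db\le n\le m$.
Write the input as $(\mu,y)$, where $\mu=(\mu_1,\ldots,\mu_d)$ consists of $d$
blocks of $b$ bits, and $y$ has $n-db$ bits.

In this section, $\poly(m)$ denotes a power of $m$ whose exponent depends only
on the constant $c$ of Lemma~\ref{lem:sum}, and \emph{not on $d$}.
Since $d,b,n\le m$, it absorbs every fixed polynomial in $d$, $b$, and~$n$.

\subsection{The Test Polynomial}

\begin{lemma}\label{lem:test}
There is an integer polynomial $Q(w,y)$ in $\poly(m)$ variables with the
following properties, where $y$ is Boolean in the last two.
\begin{enumerate}
\item $Q$ has degree at most $8d$ and cost $\poly(m)$.
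Its coefficients can be listed, given $C$, in time $\poly(m)^d$.
\item If $Q(a,y)=0$ for an integer vector $a$, then $C(\mu,y)=0$ for all $\mu$.
\item If $C(\mu,y)=0$ for all $\mu$, then $Q(a,y)=0$ for an integer vector $a$
of $\poly(m)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each gate $\alpha$ a variable $z_\alpha$ and a \emph{residual}
\[
r_\alpha(\mu,y,z)=
\begin{cases}
z_\alpha-v&\text{if $\alpha$ is the input variable $v$ of $(\mu,y)$},\\
z_\alpha+z_\beta z_\gamma-1&\text{if $\alpha$ is the NAND of $\beta$ and $\gamma$}.
\end{cases}
\]
For Boolean $(\mu,y)$, induction along $C$ shows that exactly one integer
vector $z$ makes all residuals zero: the vector of gate values
$C_\alpha(\mu,y)$.
At Boolean points $(\mu,y,z)$, every residual lies in $\{-1,0,1\}$.

For $j\in[d]$ and $\tau\in\bits^b$, introduce a variable $x_{j,\tau}$, and let
\[
e_{j,\tau}(\mu)=\prod_{i:\,\tau_i=1}\mu_{j,i}\prod_{i:\,\tau_i=0}(1-\mu_{j,i})
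\]
be the indicator of $\mu_j=\tau$.
Let $e(\mu)$ be the vector of these $dm$ polynomials.

\paragraph{Compressing the gates.}
Fix a Boolean $y$ and a gate $\alpha$.
Following Valiant's criterion~\cite{Val79a}, we write the assignment polynomial
of this gate as a sum over Boolean $\mu$ and $z$:
\[
P_{\alpha,y}(x)
:=\sum_\mu C_\alpha(\mu,y)\prod_{j=1}^dx_{j,\mu_j}
=\sum_{\mu,z}z_\alpha\prod_\beta\bigl(1-r_\beta(\mu,y,z)^2\bigr)
\prod_{j=1}^d\sum_\tau e_{j,\tau}(\mu)\,x_{j,\tau}.
\]
The summand on the right has cost $\poly(m)$.
By Lemma~\ref{lem:sum}, all $P_{\alpha,y}$ have cost at most a common bound
$s=\poly(m)$, which we take to be at least $dm$.
They are homogeneous of degree $d$, and
$P_{\alpha,y}(e(\mu))=C_\alpha(\mu,y)$.
Lemma~\ref{lem:universal} therefore gives one polynomial $\Gamma$ and integer
vectors $a_{\alpha,y}$ of $\poly(m)$ bits such that
\begin{equation}\label{eq:compress}
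\Gamma(a_{\alpha,y},e(\mu))=C_\alpha(\mu,y)
\qquad\text{for all }\mu\in\bits^{db}.
\end{equation}

\paragraph{Compressing the check.}
Let $w=(w_\alpha)_\alpha$ contain a separate copy of the parameters of $\Gamma$
for each gate of $C$.
Put $Z_\alpha=\Gamma(w_\alpha,e(\mu))$ and $Z=(Z_\alpha)_\alpha$.
Writing $\mathrm{out}$ for the output gate, define
\begin{equation}\label{eq:Q}
Q(w,y)=\sum_{\mu\in\bits^{db}}
\Bigl(Z_{\mathrm{out}}^2+\sum_\alpha r_\alpha(\mu,y,Z)^2\Bigr).
\end{equation}
As a polynomial in $(w,y,\mu)$, the summand has an explicit $\poly(m)$-bounded
circuit.
By Lemma~\ref{lem:sum}, $Q$ has cost $\poly(m)$.

Each $Z_\alpha$ has degree less than $2d$ in $w$.
So $Q$, and every gate of the circuit for the summand, has degree at most $8d$
in $(w,y)$.
There are $\poly(m)^d$ monomials of such degree.
We list the coefficients of $Q$ by expanding the summand gate by gate for each
of the $m^d$ values of $\mu$.
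All integers involved have $\poly(m)$ bits by Lemma~\ref{lem:norm}.
This proves the first property.

If $Q(a,y)=0$, then every square in~\eqref{eq:Q} vanishes.
For each $\mu$, the vector $Z$ is then the vector of gate values, and
$C(\mu,y)=Z_{\mathrm{out}}=0$.
This proves the second property.
For the third, take $a=(a_{\alpha,y})_\alpha$.
By~\eqref{eq:compress}, every square in~\eqref{eq:Q} vanishes.
\end{proof}

\subsection{Verifying Once and Evaluating Many Times}

\begin{restatedB}
If $\VPz=\VNPz$, then for some $\rho\in(0,1/2)$ a nondeterministic
$O(2^{(1-\rho)n})$-time algorithm recognizes the unsatisfiable Boolean circuits
among those with $n$ inputs and size at most $2^{\rho n}$.
\end{restatedB}
\begin{proof}
For $C$, $m$, and $d$ as above, run the following algorithm, with the size
bounds given by Lemma~\ref{lem:test}.
\begin{enumerate}
\item Guess a $\poly(m)$-bounded circuit $\Phi(w,y)$.
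Expand it gate by gate, discarding all monomials of degree above $8d$.
Reject unless the result is $Q$.
\item For every $y\in\bits^{n-db}$, guess an integer vector $a$ of $\poly(m)$
bits and use $\Phi$ to compute $Q(a,y)$.
Accept if all these values are zero.
\end{enumerate}
Step~1 ignores the high-degree monomials of $\Phi$, so step~2 must ignore them
too.
To compute $Q(a,y)$, we run $\Phi$ at the point $(\theta a,\theta y)$ over the
ring $\Z[\theta]/(\theta^{8d+1})$.
At each gate, the coefficient of $\theta^i$ is the value at $(a,y)$ of the
degree-$i$ part of that gate's polynomial.
Hence the coefficients at the output add up to $Q(a,y)$.
By Lemma~\ref{lem:norm}, all these coefficients have $\poly(m)$ bits, so one
evaluation takes time $\poly(m)$.

By Lemma~\ref{lem:test}, the algorithm has an accepting computation if and only
if $C$ is unsatisfiable.
Step~1 takes time $\poly(m)^d$, and step~2 makes $2^n/m^d$ evaluations.
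The running time is thus at most
\[
m^{\kappa d}+2^n\,m^{\kappa-d}
\]
for an integer $\kappa\ge1$ that does not depend on~$d$.

Choose $d=\kappa+1$ and $\rho=1/(2\kappa d)$.
Convert the given circuit of size at most $2^{\rho n}$ to the NAND basis.
It then has at most $m$ gates for a power of two $m=\Theta(2^{\rho n})$, and
$db\le n\le m$ holds for all large~$n$.
The running time is $O(2^{n/2})+2^n/m=O(2^{(1-\rho)n})$.
\end{proof}

\section{A Nearly Maximal Lower Bound for $\cc{NE}$}

It remains to turn the algorithm into a lower bound.
This section follows the plan of~\cite{CGGM26}.
We prove directly the certification of hard truth tables that they quote
from~\cite{CR20}, and we use Theorem~\ref{thm:ma} in place of their
Merlin--Arthur protocol.

\subsection{Hard Truth Tables}

Let $H$ be the language of Theorem~\ref{thm:hierarchy}.
Let $\varphi_N$ be the formula that Theorem~\ref{thm:cook} associates with
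$1^N$.
Its assignments are truth tables $Y\in\bits^{2^\ell}$, where $\ell=\ell(N)$.
With $\rho$ from Theorem~\ref{thm:unsat}, call $N$ \emph{good} if $\varphi_N$
is satisfiable and all its satisfying assignments have
$\size(Y)>2^{\rho\ell/2}$.
The next lemma is the argument of Williams~\cite{Wil13}.

\begin{lemma}\label{lem:good}
If $\VPz=\VNPz$, then infinitely many $N$ are good.
\end{lemma}
\begin{proof}
Suppose not.
On input $1^N$ with $N$ large, guess a circuit $W$ with $\ell$ inputs and size
at most $2^{\rho\ell/2}$.
From three copies of $W$ and the circuit describing $\varphi_N$, build a
circuit that accepts $i\in\bits^\ell$ when the truth table of $W$ violates the
$i$th clause.
This circuit has size $O(2^{\rho\ell/2})+N^{O(1)}\le2^{\rho\ell}$.
Run the algorithm of Theorem~\ref{thm:unsat} on it.

If that algorithm accepts, then $W$ describes a satisfying assignment, so
$1^N\in H$.
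Conversely, if $1^N\in H$, then such a $W$ exists because $N$ is not good.
We have decided $H$ in nondeterministic time
$2^{(1-\rho)N}N^{O(1)}=o(2^N/N)$, a contradiction.
\end{proof}

\subsection{Proof of the Win--Win Result}

\begin{restatedA}
$\cc{NE}\not\subseteq\cc{SIZE}[2^n/(2n)]$ or $\VPz\ne\VNPz$.
\end{restatedA}
\begin{proof}
Assume $\VPz=\VNPz$.
Ryser's formula
\[
\operatorname{per}(X)=\sum_{z\in\bits^k}\prod_{j=1}^k(2z_j-1)
\prod_{i=1}^k\sum_{j=1}^kX_{ij}z_j
\]
puts the permanent in $\VNPz=\VPz$.
On $0$--$1$ matrices, its circuits handle only integers of polynomial length
(Lemma~\ref{lem:norm}), so Boolean circuits of polynomial size can simulate
them.
By Theorem~\ref{thm:ma}, $\cc{PH}\subseteq\cc{MA}$.

Among the tables in $\bits^{2^n}$ of circuit size above $2^n/(2n)$, let $F_n$
be the lexicographically least.
Counting circuits~\cite{Sha49} shows that $F_n$ exists for all large~$n$.
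The statement $T=F_n$ says that $T$ has no circuit of size at most $2^n/(2n)$,
while every earlier table has one.
As a property of $T$, this lies in $\Pi_2^{\cc P}\subseteq\cc{MA}$.
Let $D_{T,\pi}$ be the circuit that computes Arthur's decision on input $T$ and
message $\pi$, as a function of his random bits.
It has size $2^{O(n)}$ and can be built in time $2^{O(n)}$.

Take $A$ and $\delta$ from Theorem~\ref{thm:iw} with $\varepsilon=\rho/2$.
Fix an integer $q\ge1$ such that every $D_{T,\pi}$ has size at most
$2^{\delta qn}$.
By Lemma~\ref{lem:good}, there is $j\in\{0,\ldots,q-1\}$ such that $qn+j$ is
good for infinitely many~$n$.

Define a language $K$ by the following nondeterministic algorithm.
On input $x\in\bits^n$, guess $Y$, a table $T\in\bits^{2^n}$, and a
message~$\pi$.
Accept if
\[
Y\text{ satisfies }\varphi_{qn+j},\qquad
A(Y,D_{T,\pi})>1/2,\qquad\text{and}\qquad T(x)=1.
\]
This takes time $2^{O(n)}$, so $K\in\cc{NE}$.

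Let $n$ be large with $qn+j$ good.
Then some $Y$ passes the first test, and every such $Y$ has
$\size(Y)>2^{\varepsilon\ell}$, where $\ell\ge qn$.
Hence $A(Y,D_{T,\pi})$ is within $1/10$ of Arthur's acceptance probability.
So some $\pi$ passes the second test if and only if $T=F_n$.
The truth table of $K$ at length $n$ is therefore $F_n$.
This holds for infinitely many $n$, so $K\notin\cc{SIZE}[2^n/(2n)]$.
\end{proof}

\section{AI Methodology}

The proof and the text were produced by an AI model, Claude.
They have not been refereed or formally verified.

\end{document}
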